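\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}

\begin{document}

\begin{center}
{\huge\textbf{Counting Switches in the\\[4pt] Misinformation Game}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Stewart, Arechar, Rand and Plotkin showed that a news outlet can impose a linear relation between its output of false stories and the engagement it receives, however its readers behave. Here we derive this theorem from one observation: in any sequence of stories, switches from true to false alternate with switches from false to true. The two sides of the relation are the rates of these two kinds of switch. The proof covers any number of readers, unlimited reader memory and non-linear feedback, and it uses no Markov chain or recursion in time. The conditions for extortion follow in a few more lines, which also correct a reversed inequality in the original paper. The argument is much shorter than the original. Its advantage over the best general proof, the telescoping argument for Akin's lemma, is small, since both rest on the same identity.}

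\bigskip

Engagement with false news is often taken as evidence that readers want it. Stewart \emph{et al.}~\cite{SARP} challenged this inference with a repeated game between an outlet and its audience. Their central analytical result is that the outlet's strategy alone fixes a relation between misinformation and engagement. They use this relation to determine when an outlet can extort its readers.

Constraints of this type are familiar from the Prisoner's Dilemma. Press and Dyson \cite{PD} obtained them from a determinant. The shortest proof we know of is a telescoping argument \cite{HNS,Akin}, whose conclusion is called Akin's lemma. It has been extended to groups \cite{HWTN}, and was recently used to treat play whose averages do not converge \cite{Ueda}. Stewart \emph{et al.} work instead with a master equation for the whole audience, which they evaluate at a stationary distribution.

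Here we read the relation directly from the sequence of stories. We first describe the game and state the results. The proofs, which rely on no outside result, follow the Discussion, together with an account of what they owe to earlier work.

\medskip
\noindent\textbf{The misinformation game.}
A transmitter faces $N\geq1$ receivers. In each round it publishes a story of type $j\in\{t,f\}$ (true or false), and then some number $k$ of the receivers engage with it. We call $(k,j)$ the state of the round. The first story is arbitrary.

\medskip
\noindent\textbf{Transmitter strategies.}
After any history that ends in state $(k,j)$, the next story is true with probability $r_{kj}\in[0,1]$, where
\begin{equation}\label{strategy}
r_{kt}=\alpha+\sum_{l\geq1}\gamma_l\left(\tfrac kN\right)^l,
\qquad
r_{kf}=\beta+\sum_{l\geq1}\theta_l\left(\tfrac kN\right)^l
\end{equation}
are polynomials in $k/N$. The strategy is \emph{linear} if $r_{kt}=\alpha+\gamma k/N$ and $r_{kf}=\beta+\theta k/N$. For $N=1$ every strategy is linear, with $\gamma=\sum_l\gamma_l$ and $\theta=\sum_l\theta_l$. Execution errors at rate $\varepsilon$ replace $r_{kj}$ by $\varepsilon+(1-2\varepsilon)r_{kj}$, and so they can be absorbed into the coefficients.

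\medskip
\noindent\textbf{Receiver strategies.}
Receivers are unrestricted. They may remember everything, coordinate, learn, make errors, and know whether the current story is true.

\medskip
\noindent\textbf{Long-run engagement.}
Let $v^T_{kj}$ be the expected fraction of the first $T$ rounds spent in state $(k,j)$. A \emph{long-run distribution} $\mathbf v$ is any limit point of $\mathbf v^T$ as $T\to\infty$. One always exists, by compactness. If play is stationary or converges to a stationary distribution, as assumed in \cite{SARP}, then $\mathbf v$ is that distribution. We write
\[
v_j=\sum_k v_{kj},\qquad v^{(l)}_{jc}=\sum_k\left(\tfrac kN\right)^l v_{kj},\qquad v_{jc}=v^{(1)}_{jc},\qquad v_{jn}=v_j-v_{jc}.
\]
Thus $v_f$ is the frequency of false stories, and $v_c=v_{tc}+v_{fc}$ is overall engagement. A transmitter \emph{enforces} a relation if it holds for every first story, all receiver strategies and every resulting long-run distribution.

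\medskip
\noindent\textbf{The enforced relation.}
The main theorem is that \emph{every transmitter strategy enforces}
\begin{equation}\label{general}
\underbrace{(1-\alpha)v_t-\sum_{l\geq 1}\gamma_l v^{(l)}_{tc}}_{\text{rate of switches from true to false}}
=
\underbrace{\beta v_f+\sum_{l\geq 1}\theta_l v^{(l)}_{fc}}_{\text{rate of switches from false to true}}.
\end{equation}
\emph{In particular a linear strategy, and hence any strategy against a single receiver, enforces}
\begin{equation}\label{main}
(1-\alpha+\beta)\,v_f=1-\alpha-\theta v_{fc}-\gamma v_{tc}.
\end{equation}
These are Eqs.~10 and 3 of \cite{SARP}. We have cleared the denominator in the latter so that the case $\alpha=1$, $\beta=0$ is included.

\medskip
\noindent\textbf{Extortion.}
Following \cite{SARP}, a linear strategy is a responsive misinformation strategy if $\gamma,\theta<0$, and a responsive mainstream strategy if $\gamma,\theta>0$. It is extortionate if it also keeps the frequency of its preferred type of story at or above $v_c$. (The strict version, written in the supplement of \cite{SARP}, fails whenever $v_c=1$. We use the weak version from their main text.)

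\emph{A responsive misinformation strategy enforces $v_f\geq v_c$ if and only if}
\begin{equation}\label{fake}
\theta=-\beta\quad\text{and}\quad\alpha+\beta+\gamma\leq1.
\end{equation}
\emph{A responsive mainstream strategy enforces $v_t\geq v_c$ if and only if}
\begin{equation}\label{true}
\gamma=1-\alpha\quad\text{and}\quad\alpha+\beta+\theta\geq1.
\end{equation}
Eq.~\ref{fake} is Eq.~15 of \cite{SARP}. Their Eq.~16 has the inequality of Eq.~\ref{true} reversed, and we give a counterexample to that version below.

\section*{Discussion}

Counting switches shows why the receivers drop out of the relation. By engaging or abstaining they can lengthen or shorten a run of false stories, but they cannot start a second run before the first has ended. Eq.~\ref{general} expresses this fact and nothing more. It therefore needs no equilibrium, which matters because receivers with unbounded memory need not reach one. Our analysis concerns only the enforced relation and extortion, and has no bearing on the simulations or experiments of \cite{SARP}.

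\section*{Detailed analysis of the game}

\subsection*{Proof of the enforced relation}

Among the first $T+1$ stories, switches from true to false alternate with switches from false to true, so their numbers differ by at most one. A round in state $(k,t)$ is followed by a switch with probability $1-r_{kt}$, and a round in state $(k,f)$ with probability $r_{kf}$. The expected numbers of the two kinds of switch therefore satisfy
\[
\Big|\,T\sum_k(1-r_{kt})\,v^T_{kt}-T\sum_k r_{kf}\,v^T_{kf}\,\Big|\leq1.
\]
Dividing by $T$ and passing to a limit point gives
\begin{equation}\label{balance}
\sum_k(1-r_{kt})\,v_{kt}=\sum_k r_{kf}\,v_{kf}.
\end{equation}
With Eq.~\ref{strategy} inserted, this is Eq.~\ref{general}. For a linear strategy, putting $v_t=1-v_f$ gives Eq.~\ref{main}.\qed

\subsection*{Proof of the conditions for extortion}

A linear strategy is described by its probabilities of switching when everyone ($c$) or no one ($n$) engages:
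\[
s_{tc}=1-\alpha-\gamma,\qquad s_{tn}=1-\alpha,\qquad s_{fc}=\beta+\theta,\qquad s_{fn}=\beta.
\]
In this notation Eq.~\ref{general} has only non-negative terms:
\begin{equation}\label{four}
s_{tc}v_{tc}+s_{tn}v_{tn}=s_{fc}v_{fc}+s_{fn}v_{fn}.
\end{equation}
Take a responsive misinformation strategy, so that $s_{tc}\geq-\gamma>0$. Eq.~\ref{fake} says that $s_{fc}=0$ and $s_{fn}\leq s_{tc}$.

If these conditions hold, Eq.~\ref{four} gives $s_{tc}v_{tc}\leq s_{fn}v_{fn}\leq s_{tc}v_{fn}$. Hence $v_f-v_c=v_{fn}-v_{tc}\geq0$.

Conversely, suppose that $v_f\geq v_c$ is enforced. Let each receiver engage with probability $p$, independently of the story and the history. Then $v_{jc}=pv_j$ and $v_c=p$, so $v_f\geq p$ and $v_t\leq1-p$. Eq.~\ref{four} now gives
\[
p\,\big[p\,s_{fc}+(1-p)s_{fn}\big]\leq(1-p)\,\big[p\,s_{tc}+(1-p)s_{tn}\big].
\]
Setting $p=1$ shows that $s_{fc}=0$. For $p<1$ we can then cancel $1-p$, and letting $p\to1$ shows that $s_{fn}\leq s_{tc}$.

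A responsive mainstream strategy has $s_{fc}\geq\theta>0$, so the same argument applies with $t$ and $f$ exchanged. It yields the conditions $s_{tc}=0$ and $s_{tn}\leq s_{fc}$, which are Eq.~\ref{true}.\qed

\medskip
The converse uses only receivers with no memory and no attention to accuracy. The conditions are therefore the same if receivers are confined to the family in Eq.~2 of \cite{SARP}.

\subsection*{The direction of the mainstream inequality}

The strategy $\alpha=\gamma=\frac12$, $\beta=\theta=\frac18$ is responsive and satisfies the conditions printed in \cite{SARP}, namely $\gamma=1-\alpha$ and $\alpha+\beta+\theta\leq1$. Against a receiver who engages with constant probability $\frac34$, Eq.~\ref{four} reads $\frac18v_t=\frac7{32}v_f$. Thus $v_t=\frac7{11}<\frac34=v_c$, and the strategy is not extortionate.

\section*{Comparison to previous proofs}

\subsection*{Stewart et al.\ 2021}

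The derivation in \cite{SARP} writes a master equation with a Poisson binomial law for engagement, appeals to execution errors for a stationary distribution, and then sums the receivers out. For extortion it changes variables to three rational functions $\kappa,\lambda,\chi$ of the strategy, examines limiting cases, and changes back. The proofs above need none of these steps.

\subsection*{Hilbe et al.\ 2013, Akin 2016 and Ueda 2026}

The closest earlier proof is the one that Akin \cite{Akin} gives and credits to Hilbe, Nowak and Sigmund \cite{HNS}. Ueda \cite{Ueda} uses it to obtain the same bound at finite $T$ that appears above. That proof expresses the probability of an action in one round through the distribution of the previous round, subtracts the strategy that always repeats its action, and sums the resulting differences over time. We replace these manipulations by the alternation of switches, which holds for every word in two letters. Each side of the relation is then a single expected count.

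This is a modest saving on a proof that was already very short. The difference of our two counts is the telescoping sum evaluated on one realization of play, and Eq.~\ref{balance} is Akin's lemma for this game. We claim a more direct derivation, but neither a new identity nor an essentially different mechanism. The counting idea is itself classical. It underlies the balance of probability flux across a cut in a stationary Markov process \cite{Kelly}, and the fact that tit-for-tat never falls more than one defection behind \cite{Axelrod,DOS}.

\subsection*{Hilbe et al.\ 2015 and Hao et al.\ 2018}

For one receiver, regard publishing a true story and declining to engage as the two players' cooperative moves. Then $v_f\geq v_c$ says that the transmitter defects against a cooperator at least as often as the reverse. Under this translation, Eq.~\ref{fake} is the undiscounted form of the condition for a competitive strategy due to Hilbe, Traulsen and Sigmund \cite{HTS}. The method of deducing enforced inequalities from Akin's lemma appears in their work, in \cite{Akin}, and in Hao, Li and Zhou \cite{HLZ}.

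\section*{Extension to non-linear extortion}

The conditions in \cite{SARP} cover only linear strategies. Although the proofs above do not need it, Eq.~\ref{balance} also settles the general case. \emph{An arbitrary transmitter strategy enforces $v_f\geq v_c$ if and only if there is a constant $\rho>0$ such that}
\begin{equation}\label{nonlinear}
1-r_{kt}\geq\rho\,\tfrac kN\quad\text{and}\quad r_{kf}\leq\rho\left(1-\tfrac kN\right)\qquad\text{for all }0\leq k\leq N.
\end{equation}

If Eq.~\ref{nonlinear} holds, the left side of Eq.~\ref{balance} is at least $\rho v_{tc}$ and the right side is at most $\rho v_{fn}$. Hence $v_f\geq v_c$.

Conversely, fix $1\leq k\leq N$ and $0\leq m\leq N$. Let the first story be true, and let exactly $k$ receivers engage with each true story and exactly $m$ with each false one. The enforced inequality reads $\frac kNv_t\leq(1-\frac mN)v_f$, which requires $v_f>0$. It follows that $r_{kt}<1$, since otherwise no false story would ever appear. Eq.~\ref{balance} gives
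\[
r_{mf}=(1-r_{kt})\frac{v_t}{v_f}\leq\frac Nk(1-r_{kt})\left(1-\frac mN\right).
\]
Thus Eq.~\ref{nonlinear} holds with $\rho=\min_{1\leq k\leq N}\frac Nk(1-r_{kt})>0$.\qed

\end{document}
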